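\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Def}{\mathrm{Def}}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Lagrangian tori in singular symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer Beauville's question on Lagrangian tori for singular symplectic varieties. A Lagrangian torus in the smooth locus of an irreducible symplectic variety is a fibre of an almost holomorphic fibration. For an arbitrary projective symplectic variety the same holds after a finite quasi-\'etale cover. The cover cannot be omitted, even for primitive symplectic varieties.
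\end{abstract}
\maketitle

The smooth fibres of a Lagrangian fibration on a compact hyperk\"ahler manifold are complex tori. Beauville \cite{Be2} asked whether, conversely, every Lagrangian torus is a fibre of a meromorphic Lagrangian fibration. Greb, Lehn and Rollenske \cite{GLR} proved this for non-projective manifolds, Amerik \cite{Am} in dimension four, and Hwang and Weiss \cite{HW} in the remaining cases. Matsushita \cite{Ma} showed that the fibration is holomorphic. Recently H\"oring, Lazi\'c and Lehn \cite{HLL} allowed the torus to acquire certain normal crossings. In all these results the ambient space is smooth. Here we allow it to be singular.

A \emph{symplectic variety} \cite{Be1} will mean a normal connected compact K\"ahler space $X$, with a symplectic form $\sigma$ on $X_\reg$ that extends holomorphically to a resolution. A finite cover by a normal variety is \emph{quasi-\'etale} if it is \'etale over $X_\reg$. There are two standard singular analogues of hyperk\"ahler manifolds. One calls $X$ \emph{primitive} if $H^1(\cO_X)=0$ and $H^0(X_\reg,\Omega^2)=\C\sigma$. One calls $X$ \emph{irreducible} if $\sigma$ generates the algebra of reflexive forms on every quasi-\'etale cover. Irreducible implies primitive, and the irreducible varieties are the ones that occur in the singular Beauville--Bogomolov decomposition.

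By a \emph{Lagrangian torus} in $X$ we always mean a Lagrangian submanifold of $X_\reg$ that is a compact complex torus. The general fibre of a holomorphic Lagrangian fibration is of this kind (see \cite{Sc}). We say that a Lagrangian torus \emph{is a fibre} if it is a fibre of a proper submersion $U\to B$, where $U\subset X_\reg$ is Zariski open and the map extends meromorphically to $X$. All the fibres are then Lagrangian tori. We prove the following.

\begin{thm*}
(i) Every Lagrangian torus in an irreducible symplectic variety is a fibre.

(ii) Every projective symplectic variety $X$ has a quasi-\'etale cover $X'\to X$ such that every Lagrangian torus in $X'$ is a fibre. This applies in particular to the components of the preimage of any Lagrangian torus in $X$.

(iii) There is a projective primitive symplectic sixfold, with terminal quotient singularities, containing a Lagrangian torus that is not a fibre.
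\end{thm*}

Theorem \ref{main} below is more precise: on $X'$, every Lagrangian torus splits as a product along the Beauville--Bogomolov decomposition. Part (ii) also applies to smooth symplectic manifolds that are not hyperk\"ahler.

The proof starts from the fact, due to Voisin \cite{Vo}, that Hodge theory removes the obstructions to deforming a Lagrangian. The torus therefore moves in a covering family. The analysis of this family in \S\S2.1--2.2, including its group theory, is that of Hwang and Weiss \cite{HW}. We give the proofs because we need them without smoothness or simple connectedness. The idea of deforming the pair and looking for a divisor disjoint from the torus comes from \cite{GLR}. In the singular case the family may factor through a quasi-\'etale cover, and that cover may be a product. The new steps are the descent from such covers and the splitting theorem.

\section{Background on symplectic varieties}

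\subsection{The quadratic form}
Let $Y$ be primitive of dimension $2n$, and let $\pi:\tilde Y\to Y$ be a resolution. We recall some results of \cite{BL}. The space $H^2(Y,\Q)$ is a pure Hodge structure with $H^{2,0}=\C\sigma$. It carries a nondegenerate rational quadratic form $q$, and $H^{1,1}=\langle\sigma,\bar\sigma\rangle^\perp$. On real $(1,1)$-classes $q$ has signature $(1,b_2-3)$, and it is positive on K\"ahler classes. There is a constant $c_Y>0$ such that
\[
q(\alpha,\beta)=c_Y\int_{\tilde Y}\pi^*\alpha\,\pi^*\beta\,(\sigma\bar\sigma)^{n-1}
\qquad(\alpha\in H^{1,1},\ \beta\in H^2).
\]
Write $\NS(Y)$ for the space of rational $(1,1)$-classes. Then $Y$ is projective if and only if $\NS(Y)$ contains a class of positive square.

On an exceptional divisor $E$ of $\pi$, the form $\sigma$ is generically pulled back from $\pi(E)$ \cite{Ka}. Since $\dim\pi(E)\le 2n-2$, we have $\int_E\pi^*\beta\,(\sigma\bar\sigma)^{n-1}=0$. Suppose now that $Y$ is projective and $\Q$-factorial. Let $V$ be smooth and projective, and let $\nu:V\to Y$ map each component generically finitely onto a divisor. It follows that
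\begin{equation}\label{qformula}
q(\nu_*[V],\beta)=c_Y\int_V\nu^*\beta\,(\sigma\bar\sigma)^{n-1}.
\end{equation}

\subsection{Deformations and covers}
The space $\Def(Y)$ of locally trivial deformations is smooth. The period map $t\mapsto[\sigma_t]$ identifies it with an open subset of the quadric $\{q=0\}\subset\PP H^2(Y,\C)$. The universal family is topologically trivial, compatibly with smooth loci. Its members $Y_t$ are primitive. They are irreducible, respectively $\Q$-factorial, if $Y$ is. For all this see \cite{BL,BGL,AV}.

\begin{lem}\label{injective}
Let $Y$ be projective and primitive of dimension $2n$. Let $p:W\to Y_\reg$ be a morphism from a projective manifold with $\dim p(W)>n$. Then $p^*:H^2(Y,\C)\to H^2(W,\C)$ is injective.
\end{lem}

\begin{proof}
Put $r=\dim p(W)$ and let $\omega$ be a K\"ahler class on $W$. The polynomial $P(\alpha)=\int_Wp^*\alpha^r\,\omega^{\dim W-r}$ is positive on ample classes. It vanishes at every period $\sigma_t$, because $\sigma_t^{n+1}=0$ on $Y_{t,\reg}$. As $b_2(Y)\ge3$, the cone $\{q=0\}$ is irreducible, so it is a component of $\{P=0\}$.

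If $p^*\delta=0$, translation by $\C\delta$ preserves $P$, and hence preserves this component. Then $\delta$ is orthogonal to every isotropic vector, so $\delta=0$.
\end{proof}

We say that $Y$ \emph{has no covers} if $Y_\reg$ has no nontrivial connected finite \'etale cover. A projective irreducible $Y$ has a quasi-\'etale cover $Y'$ with this property. Indeed, by \cite[Theorem 1.5]{GKP} one can choose $Y'$ so that all its quasi-\'etale covers are \'etale. All of them have $\chi(\cO)=n+1$, so they have degree one.

By the decomposition theorem \cite{HP}, every projective symplectic variety therefore has a quasi-\'etale cover
\begin{equation}\label{decomposition}
A\times Y_1\times\dots\times Y_m,
\end{equation}
where $A$ is an abelian variety and the $Y_i$ are irreducible symplectic with no covers. The form $\sigma$ pulls back to a sum of symplectic forms on the factors.

Finally, a projective primitive $Y$ has a small projective $\Q$-factorialization \cite{BCHM}. It is primitive, it is an isomorphism over $Y_\reg$, and it has no covers if $Y$ has none.

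\subsection{Unobstructedness}
We need Voisin's theorem \cite{Vo} in a form that involves only a neighbourhood of the Lagrangian. For a fixed noncompact K\"ahler ambient manifold, it is also a case of \cite{Ra}.

\begin{prop}\label{voisin}
Let $\mathcal X\to S$ be a submersion of complex manifolds with a relative symplectic form $\sigma$. Let $L\subset\mathcal X_0$ be a compact K\"ahler Lagrangian submanifold. Suppose that the class $[\sigma_t]|_L\in H^2(L,\C)$, defined by a differentiable trivialization near $L$, vanishes for all $t$ near $0$. Then the relative Douady space is smooth over $S$ at $[L]$.
\end{prop}

\begin{proof}
Let $R'\to R$ be a surjection of local Artinian $\cO_{S,0}$-algebras with kernel $\C\epsilon$. We must lift a given deformation $L_R\subset\mathcal X_R$ to $R'$. By Hodge--de Rham degeneration over $R$ \cite{De}, the space $H^0(\Omega^2_{L_R/R})$ injects into $H^2(L,R)$. So $L_R$ is Lagrangian.

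On a local lift of $L_R$, the form $\sigma$ restricts to $\epsilon\eta$ with $\eta$ closed. Moving the lift by a normal field $v$ changes $\eta$ by $d(\iota_v\sigma)$, and $v\mapsto\iota_v\sigma$ identifies $N_L$ with $\Omega^1_L$. Hence there are Lagrangian lifts $L_i$ over the members of a good cover of $L$. The radial homotopy in the normal coordinates gives $\sigma=d\theta_i$, where the coefficients of $\theta_i$ lie in the ideal of $L_i$.

Write $\theta_j-\theta_i=df_{ij}$, with $f_{ij}|_{L_R}=0$. Since $df_{ij}$ vanishes at the points of $L$, the function $f_{ij}$ has the same restriction $\epsilon g_{ij}$ to every local lift, with $g_{ij}$ a section of $\cO_L$. If $v_{ij}$ moves $L_j$ to $L_i$, Cartan's formula gives
\[
\epsilon\,dg_{ij}=\theta_j|_{L_i}=\epsilon\,\iota_{v_{ij}}\sigma .
\]
So the obstruction to lifting is the class of $(dg_{ij})$ in $H^1(\Omega^1_L)$.

Up to sign, the class of $\sigma$ in $H^2(L,R')$ is represented by the constants
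\[
f_{ij}+f_{jk}+f_{ki}=\epsilon(g_{ij}+g_{jk}+g_{ki}).
\]
This class is zero. Hence $(g_{ij})$ becomes a cocycle after adding constants. The obstruction then lies in the image of $d:H^1(\cO_L)\to H^1(\Omega^1_L)$, which is zero.
\end{proof}

For a Lagrangian torus $L$ in a primitive $Y$, put
\[
K=\ker\big(H^2(Y,\Q)\to H^2(L,\Q)\big),\qquad
S_K=\{t\in\Def(Y):\sigma_t\in K_\C\}.
\]
Both $\sigma$ and $\bar\sigma$ lie in $K_\C$, and $q(\sigma,\bar\sigma)\ne0$. So $S_K$ is smooth of dimension $\dim K-2$, and $K^\perp\subset\NS(Y)$. Proposition \ref{voisin} applies to the family of smooth loci over $S_K$.

\section{The family of a Lagrangian torus}

Let $L$ be a Lagrangian torus in a symplectic variety $X$ of dimension $2n>0$. Compact submanifolds of $X_\reg$ form a Zariski open subset of the Douady space of $X$. Let $B$ be its connected component containing $[L]$. All members of $B$ are tori. They are Lagrangian, because $\sigma$ has zero class on them. By Proposition \ref{voisin}, $B$ is smooth of dimension $n$. Let
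\[
B\xleftarrow{\ g\ }U\xrightarrow{\ e\ }X_\reg
\]
be the universal family. The normal bundles $N_{L_b}\simeq\Omega^1_{L_b}$ are trivial, so $e$ is \'etale. In particular, the members close to a given one are disjoint and fibre a neighbourhood of it.

Components of the Douady space are compact \cite{Fu}, so $e$ has a finite degree $d$. The torus $L$ is a fibre if and only if $d=1$, that is, if and only if $e$ is injective. In the rest of this section $X$ is projective.

\subsection{Two tori through a point}
Consider two such families $g_i:U_i\to B_i$, possibly equal, and a connected component $Z$ of $U_1\times_XU_2$. Its points are triples $z=(x,L_1,L_2)$ with $x\in L_1\cap L_2$. It is \'etale over $X_\reg$ and carries two Lagrangian foliations $F_i=\ker dg_i$. Let $k=k(Z)$ be the generic rank of $F_1\cap F_2$.

\begin{lem}[cf. \cite{HW}]\label{pair}
Near a general point $z\in Z$, the distribution $F_1+F_2$ is integrable of rank $2n-k$, and its leaves have Zariski closure of dimension $2n-k$. If $k=n$, then $L_1=L_2$.
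\end{lem}

\begin{proof}
The map $Z\to B_1\times B_2$ is proper. Let $C\subset L_1\cap L_2$ be the component through $z$ of a general fibre. By generic smoothness, $C$ is a compact manifold with tangent bundle $F_1\cap F_2$. This gives the last assertion.

The fibre $Z_1$ of $Z\to B_1$ through $z$ is \'etale over $L_1$, and $C$ is a component of a general fibre of $Z_1\to B_2$. So $C$ has trivial normal bundle in $L_1$. The map $T_{L_1}|_C\to N_{C/L_1}$ between trivial bundles has constant kernel. Hence $C$ is a translate of a subtorus. The lattice $H_1(C,\Z)\subset H_1(L_1,\Z)$ is locally constant in $z$.

For $\gamma\in H_1(L_1,\Z)$, define a local $1$-form on $B_1$ by $a_\gamma(\xi)=\int_\gamma\iota_\xi\sigma$. It is closed: it is the differential of $\int_\gamma\theta$, where $\theta$ is a differentiable primitive of $\sigma$ near $L_1$. Let $v_\gamma$ be the fibrewise translation field defined by $\gamma$. Then $\iota_{v_\gamma}\sigma=-g_1^*a_\gamma$. The fields $v_\gamma$ with $\gamma\in H_1(C,\Z)$ span $F_1\cap F_2$. So $F_1+F_2=(F_1\cap F_2)^\perp$ is the common kernel of closed forms, and is integrable.

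The component of $Z_1$ through $z$ has image $P\subset B_2$ of dimension $n-k$. The local leaf through $z$ lies in the union of the tori parametrized by $P$, which has dimension $2n-k$.
\end{proof}

\subsection{Monodromy}
We use Wielandt's zipper lemma \cite[Theorem 2.9]{Is}. It says that if a subgroup $H$ of a finite group $G$ is subnormal in every proper subgroup containing it, but not in $G$, then $H$ lies in a unique maximal subgroup.

\begin{lem}[cf. \cite{HW}]\label{group}
Let a finite group $G$ act transitively on a set $\Lambda$. For $\lambda\in\Lambda$, let $H_\lambda$ be a subgroup fixing $\lambda$, with $sH_\lambda s^{-1}=H_{s\lambda}$ for all $s\in G$. Assume that
\begin{equation}\label{orbit}
\mu\notin\langle H_\lambda,H_\mu\rangle\,\lambda\qquad\text{for all }\mu\neq\lambda .
\end{equation}
If $|\Lambda|>1$, then the normal subgroup $N$ generated by all the $H_\lambda$ is intransitive.
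\end{lem}

\begin{proof}
We first show, by induction on $|G|$, that $H=H_\lambda$ is subnormal in $G$. A proper subgroup $M\supset H$ satisfies the same hypotheses on the orbit $M\lambda$, so $H$ is subnormal in $M$. Suppose $H$ is not subnormal in $G$. Then it lies in a unique maximal subgroup $M$. This $M$ is not normal, so it is its own normalizer. For $s\notin M$, uniqueness gives $H_{s\lambda}\not\subset M$. Hence $s\lambda\ne\lambda$ and $\langle H_\lambda,H_{s\lambda}\rangle=G$, contrary to \eqref{orbit}.

Now suppose $N$ is transitive. Then $N$ is generated by the $N$-conjugates of its subnormal subgroup $H$, so $N=H$. Since $H$ fixes $\lambda$, this forces $|\Lambda|=1$.
\end{proof}

\begin{prop}\label{alternative}
For a Lagrangian torus $L$ in a projective symplectic variety $X$, at least one of the following holds.

(a) Some prime divisor of $X$ is disjoint from the general member of $B$.

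(b) The map $e$ factors through a quasi-\'etale cover $X_1\to X$ of degree greater than one. Then $L$ lifts to a Lagrangian torus in $X_1$ whose family has smaller degree.
\end{prop}

\begin{proof}
If $d=1$, then (a) holds: take the closure of the preimage of a prime divisor of $B$. Assume $d>1$.

Choose a dense Zariski open set $X^\circ\subset X_\reg$ over which $e$ is finite. Choose a dense Zariski open set $B'\subset B$ over which $e^{-1}(X^\circ)\to B$ is a topological fibre bundle. We use base points $x$ in the dense Zariski open subset of $X^\circ$ where $\Lambda=e^{-1}(x)$ lies over $B'$. Let $G$ be the monodromy group of $\Lambda$. For $\lambda\in\Lambda$, let $L_\lambda$ be the corresponding torus, and let $H_\lambda\subset G$ be the image of $\pi_1(L_\lambda\cap X^\circ,x)$. It fixes $\lambda$. These subgroups are carried to one another when the base point moves, so $sH_\lambda s^{-1}=H_{s\lambda}$.

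We check \eqref{orbit}. Moving the base point, we may assume that $(x,L_\lambda,L_\mu)$ is general in its component of $U\times_XU$. By Lemma \ref{pair} we have $k<n$, and the local leaf of $F_1+F_2$ has an irreducible Zariski closure $\Sigma\subset X$ of dimension $2n-k$. Moving $x$ slightly along the leaf, we may assume that it lies in $\Sigma^\circ=\Sigma_\reg\cap X^\circ$.

Both $L_\lambda$ and $L_\mu$ lie in $\Sigma$ and meet $\Sigma^\circ$ in dense Zariski open sets. So $H_\lambda$ and $H_\mu$ lie in the image of $\pi_1(\Sigma^\circ,x)$. Suppose \eqref{orbit} fails. Then $\lambda$ and $\mu$ lie in the same connected component $V$ of $e^{-1}(\Sigma^\circ)$.

Near $\lambda$, the manifold $V$ is a union of open pieces of fibres of $g$. Hence its closure in $U$ is $g^{-1}(P)$, for an irreducible $P\subset B$ of dimension $n-k>0$. The variety $P$ is smooth at $g(\lambda)$ and $g(\mu)$. The map $g^{-1}(P_\reg)\to\Sigma$ is an immersion between varieties of the same dimension. So it lifts to a local isomorphism into the normalization of $\Sigma$. Let $\tilde\Sigma$ be a projective resolution of this normalization that leaves its smooth locus unchanged. The tori $L_p$, $p\in P_\reg$, lift to mutually homologous submanifolds of $\tilde\Sigma$. Those near a given one fibre a neighbourhood of it.

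Let $\omega$ be ample on $\tilde\Sigma$. Taking $p\ne g(\lambda)$ near $g(\lambda)$ shows that $L_\lambda\cdot L_p\cdot\omega^k=0$. On the other hand, $L_\lambda$ and $L_\mu$ meet transversally in $\tilde\Sigma$ at $x$. So for general $p$ near $g(\mu)$ the intersection $L_\lambda\cap L_p$ is nonempty, and by Sard's theorem it is everywhere transverse. Thus the same number is positive. This contradiction proves \eqref{orbit}.

By Lemma \ref{group}, the $G$-set $\Lambda/N$ has more than one element. It defines a normal finite cover $X_1\to X$ through which $e$ factors. If this cover is quasi-\'etale, we have (b). Otherwise it is branched along a prime divisor $D$. If the general member of $B$ met $D$, some component of $e^{-1}(D)$ would dominate $B$. By generic smoothness, a general member would then cross $D$ transversally at a general point of $D$. A meridian of $D$ would lie in some $H_\lambda$, and so act trivially on $\Lambda/N$. This contradicts the branching, so (a) holds.
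\end{proof}

\subsection{Divisors swept out by tori}
Assume now that $X=Y$ is also primitive and $\Q$-factorial. Let $u$ be a nonconstant rational function on $B$. Choose a smooth projective compactification $\bar U$ of $U$ to which $e$ and $u\circ g$ extend as morphisms. For general $c$, the level set $\bar U_c$ is smooth. Its pushforward $D_c$ is a nonzero effective divisor on $Y$, whose class $h(u)\in\NS(Y)$ is independent of $c$. A given prime divisor occurs in only finitely many $D_c$.

\begin{lem}\label{swept}
(a) We have $h(u)\in K^\perp$.

(b) Suppose that $k(Z)<n$ for some component $Z$ of $U_1\times_YU_2$. Then there are rational functions $u_i$ on $B_i$ with $q\big(h(u_1)+h(u_2)\big)>0$.
\end{lem}

\begin{proof}
(a) Let $\beta\in K$, and represent its pullback to $\bar U_c$ by a closed form. The base of $\bar U_c\cap U$ has dimension $n-1$, and $\sigma$ vanishes on the fibres. So in local coordinates $z_j$ on this base,
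\[
\sigma^{n-1}=g^*(dz_1\wedge\dots\wedge dz_{n-1})\wedge\tau,
\]
where $\tau$ is a relative holomorphic $(n-1)$-form. On each fibre $\tau$ is closed and $\beta$ is exact, so $\int_{L_b}\beta\,\tau\bar\tau=0$. By \eqref{qformula} and Fubini's theorem, $q(h(u),\beta)=0$.

(b) Let $D$ be an effective divisor having no component in common with $D_c$. By \eqref{qformula}, $q(D_c,D)$ is a positive linear combination of the numbers $\int_\Gamma(\sigma\bar\sigma)^{n-1}\ge0$, where $\Gamma$ runs over the components of the pullback of $D$ to $\bar U_c$. In particular $q(h(u))\ge0$.

At a general $z\in Z$, the Lagrangian spaces $F_1$ and $F_2$ are distinct. So we can choose $u_1,u_2$ regular at $z$, with Poisson bracket $\{u_1,u_2\}(z)\neq0$. For general $c_i$ near $u_i(z)$, the equations $u_1=c_1$, $u_2=c_2$ define near $z$ a symplectic submanifold of codimension two. It gives a component $\Gamma$ with positive integral. Hence $q(h(u_1),h(u_2))>0$.
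\end{proof}

\section{Lagrangian fibrations}

\subsection{Statement}

\begin{thm}\label{main}
(a) Let $Y$ be a projective primitive symplectic variety with no covers. Then every Lagrangian torus in $Y$ is a fibre.

(b) The same holds for every irreducible symplectic variety, projective or not.

(c) Let $X=A\times Y_1\times\dots\times Y_m$, where $A$ is a symplectic abelian variety and the $Y_i$ are as in (a). Then every Lagrangian torus in $X$ is a product
\[
L_A\times L_1\times\dots\times L_m,
\]
where $L_A$ is a translate of a Lagrangian abelian subvariety and each $L_i\subset Y_i$ is a fibre. In particular, it is a fibre.
\end{thm}

Part (b) is part (i) of the theorem in the introduction. Part (c), applied to the cover \eqref{decomposition}, gives part (ii).

\subsection{Proof}
\begin{proof}[Proof of (a)]
Passing to a $\Q$-factorialization does not change $d$, so we assume that $Y$ is $\Q$-factorial. Suppose $d>1$. Then $U\times_YU$ has a non-diagonal component, and for it $k<n$. By Lemma \ref{swept}, $K^\perp$ contains a class of positive square. Since $K^\perp\subset\NS(Y)$, the signature of $q$ shows that $K^\perp$ is nondegenerate. Thus
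\[
H^2(Y,\Q)=K\oplus K^\perp .
\]

No nonzero element of $K$ is orthogonal to $\sigma_t$ for all $t\in S_K$. If $\dim K=2$, this is because $K_\C=\langle\sigma,\bar\sigma\rangle$. If $\dim K\ge3$, it is because $S_K$ is open in a nondegenerate quadric of positive dimension in $\PP K_\C$. So for very general $t\in S_K$ we have $\NS(Y_t)=K^\perp$.

This $Y_t$ is projective, since $K^\perp$ contains a positive class. It is $\Q$-factorial and has no covers. By Proposition \ref{voisin}, $L$ deforms to a Lagrangian torus $L_t\subset Y_t$, with the same kernel $K$. By Proposition \ref{alternative}, some prime divisor of $Y_t$ is disjoint from a deformation of $L_t$. Its class lies in $K\cap\NS(Y_t)=0$. This is impossible on a projective variety.
\end{proof}

\begin{proof}[Proof of (b)]
First let $X$ be projective and irreducible, and suppose $d>1$. Take a general point $(x,L_1,L_2)$ of a non-diagonal component of $U\times_XU$. We have $k<n$. We also have $k\ge1$. Otherwise $L_1$ and $L_2$ would be transverse at $x$, and a general small deformation of $L_2$ would meet $L_1$ transversally in a nonempty set. But $L_1\cdot L_2=L_1^2=0$ in $X_\reg$.

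Let $Y$ be a $\Q$-factorialization of a quasi-\'etale cover of $X$ that has no covers. Choose $y\in Y$ over $x$, and let $L_i'$ be the component through $y$ of the preimage of $L_i$. By (a), $L_i'$ is a fibre of a map $U_i'\to B_i'$ with $U_i'\subset Y$ open. Let $K_i\subset H^2(Y,\Q)$ be the corresponding kernel. Near $y$ the two foliations are the pullbacks of those near $x$. So $U_1'\times_YU_2'=U_1'\cap U_2'$ has the same invariant $k$.

By Lemma \ref{pair}, $F_1+F_2$ is a foliation of codimension $k\geq1$ on $Y$ with algebraic general leaves. It therefore has a nonconstant rational first integral $w$ \cite{GM}. This function descends both to $B_1'$ and to $B_2'$. The nonzero class $h(w)$ is the same for the two families. It lies in $K_1\cap K_2$, because a general fibre of either family misses a given level set of $w$.

By Lemma \ref{swept}(a), $h(w)$ is isotropic, and it is orthogonal to $h(u_1)+h(u_2)$ for all nonconstant $u_i$ on $B_i'$. By Lemma \ref{swept}(b), this sum can be chosen of positive square. That contradicts the signature of $q$ on $\NS(Y)$. So $d=1$.

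Now let $X$ be non-projective. Then $\dim K\ge3$, since otherwise $H^{1,1}=K_\C^\perp$ would be defined over $\Q$. So $\dim S_K>0$. Choose a K\"ahler class $\omega$ that is not orthogonal to the tangent space $K^{1,1}$ of $S_K$. The function $t\mapsto q(\omega,\sigma_t)$ on $S_K$ is nonconstant and vanishes at $0$. For a rational class $\alpha$ close to $\omega$, the function $q(\alpha,\sigma_t)$ therefore has a zero close to $0$, and $q(\alpha)>0$. So there are $t\in S_K$ arbitrarily close to $0$ with $X_t$ projective.

Suppose that two distinct members of $B$ meet. Join them by a path in $B$. Along this path the relative Douady space is smooth over $S_K$, and the evaluation map of its universal family is a local isomorphism. Hence for all small $t\in S_K$ there are two distinct tori in $X_t$ that meet and belong to one connected family. For projective $X_t$ this contradicts the case already proved. So $e$ is injective.
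\end{proof}

\begin{proof}[Proof of (c)]
Write $\dim Y_i=2n_i$, and let $p_i$ be the projection to $Y_i$. We use the following linear algebra. If $T\subset V'\oplus V''$ is Lagrangian in an orthogonal sum of symplectic spaces, then
\begin{equation}\label{linear}
\mathrm{pr}'(T)^\perp=T\cap V'\subset\mathrm{pr}'(T).
\end{equation}
Hence $\dim p_i(L)\ge n_i$. If equality holds, the general tangent space of $L$ splits. Then $L$ has the same dimension as the product of its images in $Y_i$ and in the complementary factor, so it equals this product. Both images are then Lagrangian tori.

In view of (a), it is therefore enough to prove that $\dim p_i(L)=n_i$ for all $i$. These dimensions are determined by powers of ample classes, so they are constant on $B$. We may assume that $m\ge1$ and that the $Y_i$ are $\Q$-factorial. We argue by induction on $\dim X$.

Suppose first that $L\to A$ is not surjective. After a translation, its image is an abelian subvariety $A'\ne A$. By \eqref{linear}, at every point of $L$ we have
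\[
T_L\cap\operatorname{Lie}A=(\operatorname{Lie}A')^\perp .
\]
So the identity component $A''$ of the stabilizer of $L$ in $A$ has Lie algebra $(\operatorname{Lie}A')^\perp$. Thus $A'/A''$ is symplectic, and $L/A''$ is a Lagrangian torus in $(A'/A'')\times\prod Y_i$. It has the same images in the $Y_i$, and induction applies.

Suppose now that $L\to A$ is surjective. Every quasi-\'etale cover of $X$ comes from an \'etale cover of $A$. Lifting $L$ to such a cover changes neither this surjectivity nor the images $p_i(L)$. Case (b) of Proposition \ref{alternative} lowers $d$, so after finitely many lifts we reach case (a). We may thus assume that some prime divisor $D$ misses the general member of $B$, which we now call $L$.

Since $H^1(Y_{i,\reg},\Q)=0$, the K\"unneth formula gives
\[
[D]=p_A^*[D_A]+\sum_i p_i^*[D_i]\quad\text{in }H^2(X_\reg,\Q).
\]
Here $D_A$ and the $D_i$ are the effective divisors cut by $D$ on general slices. They are not all zero, because $D$ has positive degree on a general complete intersection curve. As $L$ is general, each term restricts to the class of an effective divisor on $L$. The sum restricts to zero, so each term does.

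Surjectivity of $L\to A$ forces $D_A=0$. Hence some $D_i$ is nonzero, and its class lies in the kernel of $H^2(Y_i,\Q)\to H^2(L,\Q)$. By Lemma \ref{injective}, $\dim p_i(L)=n_i$. So $L$ splits off its image in $Y_i$, and induction applies to the complementary factor.
\end{proof}

\subsection{A counterexample}
It remains to prove part (iii) of the theorem in the introduction.

\begin{example}
Let $S$ be a projective K3 surface with two distinct elliptic fibrations $f,f':S\to\PP^1$. The Kummer surface of a product of two elliptic curves will do. Let $\rho$ permute the factors of $S^3$ cyclically, and put $X=S^3/\langle\rho\rangle$. The fixed locus has codimension four. The invariant holomorphic $2$-forms are the multiples of $\sigma_1+\sigma_2+\sigma_3$. So $X$ is a primitive symplectic variety with terminal quotient singularities.

Take distinct smooth fibres $E_1,E_2$ of $f$ and a smooth fibre $E'$ of $f'$. The Lagrangian torus
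\[
\tilde L=E_1\times E_2\times E'
\]
is disjoint from $\rho\tilde L=E'\times E_1\times E_2$, as the second coordinate shows. So its three translates are pairwise disjoint, and $\tilde L$ maps isomorphically onto a Lagrangian torus $L\subset X_\reg$.

Varying $E_1,E_2,E'$ gives a connected family of such tori. A general point of $X$ has three preimages in $S^3$, and each lies on a torus of this form. Their images are distinct, because the fibrations $(f,f,f')$, $(f',f,f)$ and $(f,f',f)$ of $S^3$ are distinct. Hence $d\ge3$, and $L$ is not a fibre.
\end{example}

\begin{rem}
The fibrations obtained here are almost holomorphic, as Beauville's question allows. We do not claim the singular analogue of Matsushita's theorem \cite{Ma}, namely that they are defined everywhere.
\end{rem}

\end{document}
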